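\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{The Morse Index of Closed Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Palmer and P\'ampano expressed the second variation of the Helfrich energy through second order operators at those solutions of the reduced membrane equation which lie in an open half-space. No closed solution meets this condition. We remove it and obtain a formula for the Morse index of every closed solution.

For nonzero spontaneous curvature, we prove that the round sphere is the only stable axially symmetric Helfrich sphere. The other embedded ones form a single sequence of mirror symmetric surfaces, as conjectured by L\'opez, Palmer and P\'ampano, and each has Morse index one and nullity five. There are also infinitely many which are not embedded.\\

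\noindent K{\tiny EY} W{\tiny ORDS}.\, Helfrich Energy, Morse Index, Reduced Membrane Equation.

\noindent MSC C{\tiny LASSIFICATION} (2020).\, 49Q10, 53A05, 58E12.
\end{abstract}

\section{Introduction}

The shape of a homogeneous lipid bilayer is governed by the bending energy proposed by Helfrich (\cite{H}). Up to a constant factor and a multiple of the total Gaussian curvature, this energy is
$$\mathcal{H}[\Sigma]:=\int_\Sigma\left(H+c_o\right)^2d\Sigma\,,$$
where $H$ is the mean curvature of the surface $\Sigma$ and the constant $c_o$ is the spontaneous curvature. Its Euler-Lagrange equation has order four. Palmer and P\'ampano (\cite{PP2}) found that this equation is implied by the \emph{reduced membrane equation}
$$H+c_o=-\frac{\nu_3}{z}\,,$$
in which $z$ is the height and $\nu_3$ is the vertical component of the unit normal. They also showed that axially symmetric critical discs and spheres of nonconstant mean curvature satisfy the reduced equation, after a rigid motion.

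In \cite{PP4}, the same authors factored the Jacobi operator of $\mathcal{H}$ at such a surface, much as Weiner (\cite{W}) had done for minimal surfaces in the three sphere. If the surface avoids the plane $\{z=0\}$, their main result (\cite{PP4}, Theorem 3.1) gives
\begin{equation}\label{old}
\delta^2_{f\nu}\mathcal{H}[\Sigma]=\frac12\int_\Sigma P[f]\left(P+\frac{2}{z^2}\right)[f]\,d\Sigma+\oint_{\partial\Sigma}(\partial_nf)^2\frac{\partial_nz}{z}\,ds\,,
\end{equation}
where $P$ is the linearization of the reduced equation. From it they deduced the instability of certain discs with elastic boundary.

A closed solution, however, always crosses the plane $\{z=0\}$ (\cite{LPP}), and there the integral in \eqref{old} diverges. Closed solutions were studied in \cite{LPP} and, in connection with the renormalized area, in \cite{PP5}. In \cite{LPP}, L\'opez, Palmer and P\'ampano presented a numerically computed sequence of embedded axially symmetric \emph{Helfrich spheres}, that is, critical points of genus zero. They conjectured that all embedded axially symmetric Helfrich spheres have a horizontal plane of symmetry, so that this sequence would contain all the non-round ones. As far as we know, neither the conjecture nor the stability of these surfaces has been settled.

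In this paper we extend \eqref{old} to surfaces which cross the plane (Theorem \ref{second}). We then compute the Morse index of an arbitrary closed solution, of any genus and with no symmetry, from second order problems (Theorem \ref{index}). The formula contains a quadratic form supported on the curves where $z=0$. In this respect it resembles the index computations for Willmore spheres in \cite{M,HM,HKM}, where the ends of a minimal surface play the role of these curves.

For $c_o\neq0$ we apply this to axially symmetric Helfrich spheres. We prove that every non-round one, embedded or not, is unstable (Theorem \ref{unstable}). The embedded non-round ones form exactly one sequence $\Sigma_1,\Sigma_2,\dots$ of mirror symmetric surfaces (Theorem \ref{class}), which confirms the conjecture of \cite{LPP}. Each $\Sigma_n$ has Morse index one, and its only Jacobi fields come from rigid motions (Theorem \ref{one}). Embeddedness is needed in the classification, since there are infinitely many other immersed examples (Theorem \ref{immersed}). The main tool is a change of variables which turns the equation of the generating curve into a cooperative system, in the sense of Kamke (\cite{K}). It also sharpens the instability result of \cite{PP4} for axially symmetric discs (Corollary \ref{discs}).

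Stability always refers to variations with no constraint on area or volume. Two questions are left open. We do not prove that every non-round closed solution without axial symmetry is unstable, although Corollary \ref{general} gives a sufficient condition. Nor do we classify the non-embedded spheres or find their exact index.

\section{Reduced Membrane Equation}

Let $X=(x_1,x_2,x_3):\Sigma\longrightarrow{\bf R}^3$ be a smooth immersion of a compact connected surface, with unit normal $\nu$ and Gaussian curvature $K$, and write $z=x_3$. The sign of $H$ is fixed by $\Delta X=2H\nu$. We put
$$u:=H+c_o\,,\qquad V:=2\left(H[H-c_o]-K\right),\qquad \mathcal{L}:=\Delta+V\,,\qquad L:=\Delta+\lVert d\nu\rVert^2\,.$$
The Euler-Lagrange equation of $\mathcal{H}$ is $\mathcal{L}[u]=0$, and its solutions are real analytic. We write the reduced membrane equation as
\begin{equation}\label{RME}
\nu_3+zu=0\,,
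\end{equation}
which makes sense at every point. Let $\Gamma:=\{z=0\}\subset\Sigma$. If \eqref{RME} holds, then $\lVert\nabla z\rVert=1$ and $\Delta z=0$ on $\Gamma$. We assume that $z\neq0$ on $\partial\Sigma$, so that $\Gamma$ is a finite union of smooth closed curves. The symbol $\partial$ denotes differentiation with respect to the signed distance to $\Gamma$, taken to increase with $z$.

The rest of this section recalls facts from \cite{PP2,PP4}, in a form which is regular along $\Gamma$. Since $\Delta\nu=-2\nabla H-\lVert d\nu\rVert^2\nu$, every immersion satisfies
\begin{equation}\label{Y}
\mathcal{L}[\nu_i+x_iu]=x_i\,\mathcal{L}[u]\,,\qquad i=1,2,3\,.
\end{equation}
In particular, \eqref{RME} implies $\mathcal{L}[u]=0$.

Assume now that \eqref{RME} holds. Under a normal variation $f\nu$ we have $2\delta u=L[f]$ and $\delta\nu_3=-\nabla z\cdot\nabla f$. Hence $2\delta(\nu_3+zu)=D[f]$, where
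$$D[f]:=zL[f]-2\nabla z\cdot\nabla f-2zu^2f\,.$$
This operator has smooth coefficients, and the operator $P$ of \eqref{old} is $D/z$. Let $F[f]:=\delta_{f\nu}(\mathcal{L}[u])$ be the Jacobi operator of $\mathcal{H}$. It is formally self-adjoint, its coefficients are analytic and its leading term is $\Delta^2/2$. Linearizing \eqref{Y} for $i=3$, and expanding $D[z\phi]$, we obtain
\begin{equation}\label{factor}
2zF=\mathcal{L}\circ D\,,\qquad D[z\phi]=z^2\mathcal{L}[\phi]-2\phi\,.
\end{equation}
It follows that $\ker D$ and $z\ker\mathcal{L}$ consist of Jacobi fields. For example, $D[\nu_1]=D[\nu_2]=0$, while $\nu_3=-zu$ satisfies $P[\nu_3]=-2\nu_3/z^2$.

\section{Second Variation Across the Singular Plane}

\subsection{Second Variation Formula}
At a critical point of $\mathcal{H}$, and for smooth $f$ vanishing on $\partial\Sigma$, the second variation $\delta^2_{f\nu}\mathcal{H}[\Sigma]$ is (\cite{PP4}, Theorem 3.1)
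$$\mathcal{Q}(f):=\int_\Sigma fF[f]\,d\Sigma+\frac12\oint_{\partial\Sigma}L[f]\,\partial_nf\,ds\,,$$
where $n$ is the outward conormal. We first show that \eqref{old} holds without the half-space hypothesis, once the integral is replaced by its finite part.

\begin{theorem}\label{second}
Let $X:\Sigma\longrightarrow{\bf R}^3$ satisfy \eqref{RME}, with $z\neq0$ on $\partial\Sigma$. For every smooth $f$ vanishing on $\partial\Sigma$,
\begin{align*}
\mathcal{Q}(f)={}&\lim_{\epsilon\to0^+}\left(\frac12\int_{\{|z|>\epsilon\}}P[f]\left(P+\frac{2}{z^2}\right)[f]\,d\Sigma-\frac{2}{\epsilon}\oint_\Gamma f\,\partial\left(D[f]\right)ds\right)\\
&+\oint_{\partial\Sigma}(\partial_nf)^2\frac{\partial_nz}{z}\,ds\,.
\end{align*}
\end{theorem}
{\it Proof.\:} Put $g=D[f]$ and $\phi=f/z$. By \eqref{factor}, away from $\Gamma$ we have $2fF[f]=\phi\mathcal{L}[g]$ and $g\mathcal{L}[\phi]=P[f](P+2/z^2)[f]$. Green's identity gives
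$$2\int_{\{|z|>\epsilon\}}fF[f]\,d\Sigma=\int_{\{|z|>\epsilon\}}g\mathcal{L}[\phi]\,d\Sigma+p(-\epsilon)-p(\epsilon)-\oint_{\partial\Sigma}P[f]\,\partial_nf\,ds\,,$$
where
$$t^2p(t)=\oint_{\{z=t\}}\left(t\,(f\nabla g-g\nabla f)+fg\nabla z\right)\cdot\frac{\nabla z}{\lVert\nabla z\rVert}\,ds\,.$$
The right hand side is smooth near $t=0$. Since $\Delta z=0$ on $\Gamma$, its derivative at $t=0$ is $2\oint_\Gamma f\,\partial g\,ds$. Therefore,
$$p(-\epsilon)-p(\epsilon)=-\frac4\epsilon\oint_\Gamma f\,\partial g\,ds+\mathcal{O}(\epsilon)\,.$$
Finally, $L[f]-P[f]=2\,\partial_nf\,\partial_nz/z$ on $\partial\Sigma$. {\bf q.e.d.}

\subsection{Index Formula}
For the rest of this section $\Sigma$ is closed. Then $\mathcal{Q}$ extends to $W^{2,2}(\Sigma)$ as the sum of a coercive form and a compact form. Its index is the \emph{Morse index} of the surface, and the surface is \emph{stable} if the index is zero. The kernel of $\mathcal{Q}$ is $\ker F$, whose dimension is the \emph{nullity}. We use the same letter for a quadratic form and its bilinear form.

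Let $\mathcal{W}_o$ be the space of functions in $W^{1,2}(\Sigma)$ which vanish on $\Gamma$, and define
$$\mathcal{E}(\phi):=\int_\Sigma\left(\lVert\nabla\phi\rVert^2-V\phi^2\right)d\Sigma\,,\qquad \mathcal{E}_2(\chi):=\mathcal{E}(\chi)+2\int_\Sigma\frac{\chi^2}{z^2}\,d\Sigma\,,$$
for $\phi\in W^{1,2}(\Sigma)$ and $\chi\in\mathcal{W}_o$. By Hardy's inequality, $\mathcal{E}_2$ is a closed form in $L^2(z^{-2}d\Sigma)$. In terms of $f=z\chi$, its eigenvalue problem is
\begin{equation}\label{eigen}
P[f]+\frac{\lambda}{z^2}f=0\quad\text{on }\Sigma\setminus\Gamma\,.
\end{equation}
As $\mathcal{E}$ has finite index, the spectrum below $2$ consists of finitely many eigenvalues of finite multiplicity. We write $\ind\mathcal{L}$ for the index of $\mathcal{E}$ on $W^{1,2}(\Sigma)$, and $\ind P$ for the index of $\mathcal{E}_2$ on $\mathcal{W}_o$. Finally, let
$$\mathcal{K}:=\{\psi\in W^{2,2}(\Sigma)\,:\,D[\psi]=0\}\,,\qquad\mathcal{K}_o:=\{\psi\in\mathcal{K}\,:\,\psi|_\Gamma=0\}\,.$$
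Functions in $\mathcal{K}$ need not be smooth across $\Gamma$.

\begin{theorem}\label{index}
Let $\Sigma$ be closed and let $X:\Sigma\longrightarrow{\bf R}^3$ satisfy \eqref{RME}. Then,
\begin{equation}\label{ind}
\ind\mathcal{Q}=\ind\mathcal{L}-\ind P+\ind\left(\mathcal{Q}|_{\mathcal{K}}\right)-\dim\left(\mathcal{K}_o\cap\mathcal{C}^\infty(\Sigma)\right),
\end{equation}
and
\begin{equation}\label{ker}
\ker F=z\ker\mathcal{L}\oplus\left(\mathcal{K}\cap\mathcal{C}^\infty(\Sigma)\right).
\end{equation}
Moreover, if $\psi\in\mathcal{K}$ is smooth up to $\Gamma$ from both sides, then
\begin{equation}\label{jump}
\mathcal{Q}(\psi)=\frac12\oint_\Gamma\psi\left(\partial^3\psi|_{z=0^+}-\partial^3\psi|_{z=0^-}\right)ds\,.
\end{equation}
\end{theorem}
{\it Proof.\:} Let $\mathcal{V}$ be the space of functions in $W^{2,2}(\Sigma)$ which vanish on $\Gamma$. We begin by computing the index of $\mathcal{Q}$ on $\mathcal{V}$.

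The space $z\,\mathcal{C}^\infty(\Sigma)$ is dense in $\mathcal{V}$, and division by $z$ is bounded from $\mathcal{V}$ to $W^{1,2}(\Sigma)$. By elliptic regularity, $\mathcal{V}=z\mathcal{W}$, where
$$\mathcal{W}:=\{\phi\in W^{1,2}(\Sigma)\,:\,z\mathcal{L}[\phi]\in L^2(\Sigma)\}\,.$$
From \eqref{factor}, first for smooth $\phi$ and then by density,
\begin{equation}\label{Qz}
\mathcal{Q}(z\phi)=\frac12\int_\Sigma\left(z\mathcal{L}[\phi]\right)^2d\Sigma+\mathcal{E}(\phi)\,,\qquad\phi\in\mathcal{W}\,.
\end{equation}
Also, a function $\phi\in W^{1,2}(\Sigma)$ satisfies $z\mathcal{L}[\phi]=g\in L^2(\Sigma)$ if and only if $\mathcal{E}(\phi,\chi)=-\int_\Sigma g\chi/z\,d\Sigma$ for all $\chi\in\mathcal{W}_o$. Thus an eigenfunction $\chi$ of $\mathcal{E}_2$ with eigenvalue $\lambda$ belongs to $\mathcal{W}$, with $z\mathcal{L}[\chi]=(2-\lambda)\chi/z$, and
\begin{equation}\label{Qeig}
\mathcal{Q}(z\chi,z\phi)=\frac{\lambda}{2}\,\mathcal{E}(\chi,\phi)\,,\qquad\phi\in\mathcal{W}\,.
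\end{equation}
If $z\phi\in\mathcal{K}_o$, then $2\phi/z=z\mathcal{L}[\phi]\in L^2(\Sigma)$, and so $\phi\in\mathcal{W}_o$. Hence $\mathcal{K}_o$ is $z$ times the eigenspace of $\lambda=0$.

Let $\mathcal{N}$ be the span of the eigenfunctions with $\lambda\leq0$, so that $\dim\mathcal{N}=\ind P+\dim\mathcal{K}_o$. The form $\mathcal{E}$ is negative definite on $\mathcal{N}$. Let $\mathcal{N}'$ be the $\mathcal{E}$-orthogonal complement of $\mathcal{N}$ in $W^{1,2}(\Sigma)$. By \eqref{Qeig}, $\mathcal{Q}$ is nonnegative on $z\mathcal{N}$, and this space is $\mathcal{Q}$-orthogonal to $z(\mathcal{W}\cap\mathcal{N}')$. By \eqref{Qz}, the index of $\mathcal{Q}$ on the latter is at most the index of $\mathcal{E}$ on $\mathcal{N}'$.

For the opposite inequality, let $\phi\in\mathcal{N}'$. Since $\mathcal{E}_2$ is coercive on $\mathcal{W}_o\cap\mathcal{N}'$, there is a unique $\chi$ in this space with $\mathcal{E}_2(\chi,\cdot)=-\mathcal{E}(\phi,\cdot)$ on it. Both sides vanish on $\mathcal{N}$, so the equation holds on all of $\mathcal{W}_o$. Then $z\mathcal{L}[\phi+\chi]=2\chi/z$, and \eqref{Qz} gives
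$$\mathcal{Q}\left(z[\phi+\chi]\right)=\mathcal{E}(\phi)-\mathcal{E}_2(\chi)\leq\mathcal{E}(\phi)\,.$$
As $\chi$ depends linearly on $\phi$, the two indices agree. We conclude that
\begin{equation}\label{indV}
\ind\left(\mathcal{Q}|_{\mathcal{V}}\right)=\ind\mathcal{L}-\ind P-\dim\mathcal{K}_o\,.
\end{equation}

Next, let $\perp$ denote orthogonality with respect to $\mathcal{Q}$. We have $f\in\mathcal{V}^\perp$ if and only if $zF[f]=0$ as a distribution, that is, if and only if $g:=D[f]\in\ker\mathcal{L}$. In that case $D[zg]=-2g$, and so $f+zg/2\in\mathcal{K}$. Therefore,
$$\mathcal{V}^\perp=z\ker\mathcal{L}\oplus\mathcal{K}\,.$$
Since $z\ker\mathcal{L}\subset\ker F\subset\mathcal{V}^\perp$ and Jacobi fields are smooth, \eqref{ker} follows. We now use the following classical identity (cf. \cite{He}):
\begin{equation}\label{abstract}
\ind\mathcal{Q}=\ind\left(\mathcal{Q}|_{\mathcal{V}}\right)+\ind\left(\mathcal{Q}|_{\mathcal{V}^\perp}\right)+\dim\left(\mathcal{V}\cap\mathcal{V}^\perp\right)-\dim\left(\mathcal{V}\cap\ker F\right).
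\end{equation}
To check it, write $\mathcal{V}=\mathcal{V}_1\oplus(\mathcal{V}\cap\mathcal{V}^\perp)$, with $\mathcal{V}_1$ closed, and $\mathcal{V}\cap\mathcal{V}^\perp=N_1\oplus(\mathcal{V}\cap\ker F)$. The form $\mathcal{Q}$ is nondegenerate and Fredholm on $\mathcal{V}_1$, so $W^{2,2}(\Sigma)=\mathcal{V}_1\oplus\mathcal{V}_1^\perp$. Choose $N_2\subset\mathcal{V}_1^\perp$ dually paired with $N_1$. Since $N_1$ is isotropic, $N_1\oplus N_2$ is nondegenerate of index $\dim N_1$. Its orthogonal complement $Z$ in $\mathcal{V}_1^\perp$ satisfies $\mathcal{V}^\perp=N_1\oplus Z$, and adding the indices gives \eqref{abstract}.

In our case, $\ind(\mathcal{Q}|_{\mathcal{V}^\perp})=\ind(\mathcal{Q}|_{\mathcal{K}})$, and the last two terms of \eqref{abstract} add up to $\dim\mathcal{K}_o-\dim(\mathcal{K}_o\cap\mathcal{C}^\infty(\Sigma))$. Together with \eqref{indV}, this proves \eqref{ind}.

Finally, let $\psi$ be as in \eqref{jump}. On each side of $\Gamma$, the equation $D[\psi]=0$ and its first derivative give $\partial\psi=0$ and $L[\psi]-2\partial^2\psi-2u^2\psi=0$ along $\Gamma$. The second relation determines $\partial^2\psi$ from $\psi|_\Gamma$, so $\psi\in\mathcal{C}^2(\Sigma)$. Since $F[\psi]=0$ away from $\Gamma$, the distribution $F[\psi]$ is the measure on $\Gamma$ whose density is half the jump of $\partial^3\psi$. {\bf q.e.d.}

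\begin{cor}\label{general}
Let $\Sigma$ be closed and let $X$ satisfy \eqref{RME}. If \eqref{eigen} has no eigenvalue $\lambda\leq0$ and the surface is not a round sphere, then it is unstable.
\end{cor}
{\it Proof.\:} By \eqref{indV}, $\ind\mathcal{Q}\geq\ind\mathcal{L}$. If $\ind\mathcal{L}=0$, then $u\not\equiv0$ is a first eigenfunction of $\mathcal{L}$, so it has no zeros and spans $\ker\mathcal{L}$. By \eqref{Y}, $\nu+uX=uX_o$ for a constant vector $X_o$. Hence $X-X_o$ is normal everywhere and the surface is a round sphere. {\bf q.e.d.}

\section{Axially Symmetric Solutions}

From now on $c_o\neq0$. After rescaling and, if necessary, reversing $\nu$, we take
$$c_o=1/2\,.$$
An axially symmetric Helfrich sphere with $u\equiv0$ is round. Any other one satisfies \eqref{RME} once its axis is made the $z$-axis and the height is suitably translated (\cite{PP2}, Theorem 4.1). Indeed, $u$ and $\nu_3+zu$ are axially symmetric solutions of $\mathcal{L}[f]=0$ which are regular at a pole, and so they are proportional.

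\subsection{A Cooperative System}
Let $(r(\sigma),z(\sigma))$ be the generating curve of an axially symmetric solution of \eqref{RME}. We parameterize it by arc length so that $r'=\cos\theta$, $z'=-\sin\theta$, and $\nu$ has components $(\sin\theta,\cos\theta)$. With $k:=\sin\theta/r$, we have
$$\theta'=1-k-2u\,,\qquad\cos\theta=-zu\,.$$
Differentiating the second equation gives $zu'=(1-k-u)\sin\theta$. Hence
$$\eta:=k+u\,,\qquad m:=\frac{r(1-\eta)}{z}$$
are smooth, also at $z=0$. Differentiating once more, we find that
\begin{equation}\label{sys}
r'=-zu\,,\quad z'=-rk\,,\quad u'=km\,,\quad m'=-u\eta\,,\qquad \eta=k+u=1-\frac{zm}{r}\,.
\end{equation}
This system for $(r,z,u,m)$ is analytic on $\{r>0\}$. It preserves $r^2k^2+z^2u^2$, and its solutions with $r^2k^2+z^2u^2=1$ generate solutions of \eqref{RME}. It is invariant under the reflection
\begin{equation}\label{refl}
(\sigma,r,z,u,m)\longmapsto(-\sigma,r,-z,u,-m)\,.
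\end{equation}
The following identities are direct consequences of \eqref{sys}:
\begin{gather}
k'=\frac{zu}{r}(2\eta-1)\,,\qquad\left(r^2[2k-1]\right)'=4rzu^2\,,\qquad\left(\frac{r^2[2\eta-1]}{z}\right)'=\frac{r^3k}{z^2}\,,\label{id1}\\
I'=-\frac{2zu^2m^2}{r(1-u)}\,,\qquad\text{where }I:=m^2-2u-2\log(1-u)\text{ and }u<1\,.\label{id2}
\end{gather}
The second identity in \eqref{id1} is the flux integral used in \cite{LPP}.

For $\widehat z\neq0$, let $\gamma_{\widehat z}$ be the solution which leaves the axis regularly, with $r(0)=0$, $z(0)=\widehat z$ and $\theta(0)=0$ (\cite{PP3}, Proposition 2.2). Near the axis, it is the fixed point of
$$k(r)=\int_0^1t\left(1+\frac{2\cos\theta}{z}\right)(tr)\,dt\,,\qquad z(r)=\widehat z-\int_0^r\tan\theta\,dr\,,\qquad\sin\theta=rk\,.$$
This is a contraction for small $r$, so the solution is unique and depends smoothly on $(\sigma,\widehat z)$. At $\sigma=0$ we have $u=-1/\widehat z$, $m=0$ and $\eta=1/2$. That the curves with $\widehat z>0$ reach the plane $\{z=0\}$ is known from \cite{LPP}. We need some additional inequalities.

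\begin{prop}\label{arc}
If $\widehat z>0$, then $\gamma_{\widehat z}$ reaches $\{z=0\}$ at a finite first value $\sigma_*$. On $(0,\sigma_*]$ we have $k>1/2$, $\eta>1/2$ and $u<1/2$.
\end{prop}
{\it Proof.\:} While $z>0$, \eqref{id1} shows that $r^2(2k-1)=2r\sin\theta-r^2$ is positive and nondecreasing. Thus $k>1/2$ and $r<2$, and both $r$ and $\sin\theta$ have positive lower bounds away from $\sigma=0$. The last identity in \eqref{id1} gives $\eta>1/2$. Since $u(0)<0$, and $u'=(1-k-u)\sin\theta/z$ is negative whenever $u\geq1/2$, we get $u<1/2$. By \eqref{id2}, $(u,m)$ stays bounded. Therefore the solution continues until $z=0$. At that point $\eta=1$ and $u=1-k<1/2$. {\bf q.e.d.}
\\

By \eqref{sys}, the pair $(u,m)$ never vanishes. For $\widehat z>0$ we introduce variables $\rho>0$, $\omega$ and $B$ by
$$u=-\frac{\cos\omega}{\rho}\,,\qquad m=\frac{\sin\omega}{\rho}\,,\qquad z=\rho B\,,\qquad\omega(0)=0\,.$$
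They satisfy
\begin{equation}\label{polar}
\rho'=\cos^2\omega\sin\omega\,,\qquad\omega'=k\sin^2\omega+\eta\cos^2\omega=\eta-u\sin^2\omega\,.
\end{equation}
As long as $k$ and $\eta$ are positive, $\omega$ is a parameter on the curve. A dot will denote the derivative with respect to $\widehat z$ \emph{at fixed $\omega$}.

\begin{prop}\label{mono}
Let $\widehat z>0$ and suppose that $r>0$, $k>0$, $\eta>0$ and $u<1$ on $(0,\sigma_1]$. Then $\dot\rho>0$ and $\dot B>0$ on $(0,\sigma_1]$.
\end{prop}
{\it Proof.\:} We have $\cos\theta=B\cos\omega$. Put
\begin{equation}\label{ST}
S:=\sin\theta=\sqrt{1-B^2\cos^2\omega}\,,\qquad T:=S+B\sin\omega=r(1-u)\,.
\end{equation}
Both are positive, and $k=(1-u)S/T$. Hence,
$$\Omega:=\rho\,\omega'=(\rho+\cos\omega)\frac{S}{T}-\cos^3\omega>0\,,$$
and \eqref{polar} yields the closed system
\begin{equation}\label{coop}
\frac{d\rho}{d\omega}=\frac{\rho\cos^2\omega\sin\omega}{\Omega}\,,\qquad\frac{dB}{d\omega}=-\frac{S\sin^2\omega+T\cos^2\omega}{\Omega}\,.
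\end{equation}
Observe that
$$\frac{\partial\Omega}{\partial\rho}=\frac ST>0\,,\qquad\frac{\partial\Omega}{\partial B}=-\frac{\rho(1-u)\sin\omega}{ST^2}\,.$$
Therefore, the first right hand side in \eqref{coop} has nonnegative derivative with respect to $B$, and the second has positive derivative with respect to $\rho$. The pair $(\dot\rho,\dot B)$ thus solves a linear system with nonnegative off-diagonal coefficients. Such a system preserves the open positive quadrant, so it is enough to prove the assertion for small $\omega>0$.

Near the axis, $\tan\omega=r(1-\eta)/\cos\theta$ and $k(0)=1/2+1/\widehat z$. Hence $\omega=r/2+\mathcal{O}(r^2)$, and
$$\rho=\widehat z+\mathcal{O}(\omega)\,,\qquad B=\frac{\cos\theta}{\cos\omega}=1-2\left(\frac{1}{\widehat z}+\frac{1}{\widehat z^{\,2}}\right)\omega^2+\mathcal{O}(\omega^3)\,.$$
The functions involved are smooth in $(\omega,\widehat z)$ up to $\omega=0$, so these expansions may be differentiated with respect to $\widehat z$. This finishes the proof. {\bf q.e.d.}
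\\

Let $\psi$ be the normal component of the variation of the surface with respect to $\widehat z$. It is smooth, axially symmetric and equal to one at the pole, and it solves $D[\psi]=0$. At the zeros of $u$, \eqref{ST} gives $\sin\theta=1$ and $r=1+B\sin\omega$. Thus, in the range of Proposition \ref{mono},
\begin{equation}\label{psi}
\psi=\dot B\sin\omega\qquad\text{wherever }u=0\,.
\end{equation}
In particular, $\psi$ has alternating signs at consecutive zeros of $u$, and it is positive at the first one.

\subsection{Helfrich Spheres}
We will use the functions
$$\Lambda:=z+rm\,,\qquad\Psi:=\Lambda^2-\lVert X\rVert^2=r^2\left(1+m^2-2\eta\right).$$
From \eqref{sys},
\begin{equation}\label{id3}
\Lambda'=-r\eta\,,\qquad\left(\lVert X\rVert^2\right)'=-2zr\eta\,,\qquad\Psi'=m\Psi-r^2m\left(1+m^2\right).
\end{equation}

\begin{prop}\label{closed}
Let $\gamma_{\widehat z}$, defined on $[0,\ell]$, generate an immersed sphere. Then,
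\begin{equation}\label{eta}
2\eta\geq1+m^2\qquad\text{on }[0,\ell]\,.
\end{equation}
Moreover, $u<0$ and $k>1/2$ at both poles, and $z(0)>0>z(\ell)$.
\end{prop}
{\it Proof.\:} The function $\Psi$ vanishes at both poles. At an interior zero of $m$ we have $\eta=1$ and $\Psi=-r^2<0$. Suppose that $\Psi(\sigma_o)>0$, so that $m(\sigma_o)\neq0$. By \eqref{refl} we may assume that $m(\sigma_o)<0$. According to \eqref{id3}, $\Psi\exp(-\int m\,d\sigma)$ increases while $m<0$. Hence $\Psi$ stays positive and $m$ stays negative on $[\sigma_o,\ell)$, and $\Psi(\ell)>0$. This contradiction proves \eqref{eta}.

If $u(0)>0$, then $m<0$ for small $\sigma>0$, and \eqref{id3} gives $\Psi>0$ there, which is impossible. So $u(0)<0$, and $u(\ell)<0$ by \eqref{refl}. The other claims follow because $k=1/2-u$ and $zu=-\cos\theta$ at the poles. {\bf q.e.d.}

\begin{theorem}\label{class}
There is a sequence $0<\widehat z_1<\widehat z_2<\cdots$, tending to infinity, such that $\gamma_{\widehat z_n}$ generates an embedded Helfrich sphere $\Sigma_n$. The surface $\Sigma_n$ is symmetric with respect to the plane $\{z=0\}$, and $u$ vanishes on exactly $2n$ of its parallels. Every embedded axially symmetric Helfrich sphere is either round or congruent to exactly one $\Sigma_n$.
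\end{theorem}
{\it Proof.\:} For $\widehat z>0$, let $\omega_*(\widehat z)$ and $I_*(\widehat z)$ be the values of $\omega$ and $I$ at $\sigma_*$. By Proposition \ref{arc}, Proposition \ref{mono} applies on $(0,\sigma_*]$. At $\sigma_*$ we have $B=0$ and $dB/d\omega=-1/\Omega$. By \eqref{id2}, also $dI/d\omega=0$ there. Since $I$ is a function of $\rho$ and $\omega$, we obtain
\begin{equation}\label{two}
\frac{d\omega_*}{d\widehat z}=\Omega\dot B>0\,,\qquad\frac{dI_*}{d\widehat z}=-\frac{2}{\rho}\left(m^2+\frac{u^2}{1-u}\right)\dot\rho<0\,.
\end{equation}

Since $\omega'>1/2$ and $\sigma_*\geq\widehat z$, we have $\omega_*>\widehat z/2$. On the other hand, if $\omega_*\geq\pi/2$, then $r=1+B\geq1$ at $\omega=\pi/2$. Integrating $-z'=rk>rr'/2$ up to this point gives $\widehat z>1/4$. Hence $\omega_*<\pi/2$ for small $\widehat z$. It follows that for each $n\geq1$ there is exactly one $\widehat z_n$ with $\omega_*(\widehat z_n)=n\pi$, and that $\widehat z_n$ increases to infinity.

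For $\widehat z=\widehat z_n$ we have $z=m=0$ at $\sigma_*$. By \eqref{refl} and uniqueness for \eqref{sys}, the curve continues as its own mirror image. It generates a smooth sphere $\Sigma_n$, which is embedded because $z$ is strictly decreasing. The zeros of $u$ occur at $\omega=(j-1/2)\pi$, $j=1,\dots,2n$.

Conversely, consider a non-round embedded axially symmetric Helfrich sphere. By Proposition \ref{closed}, $\nu$ points up at the upper pole, and so it is the outward normal. Among the points where the generating curve crosses $\{z=0\}$, take the one with largest $r$. There $\nu$ points away from the axis, so the curve is descending. By \eqref{id3} and \eqref{eta}, $\lVert X\rVert$ strictly decreases while $z>0$ and strictly increases while $z<0$. If there were a preceding or a following crossing, it would have larger $r$. Therefore there is only one crossing.

The curve thus consists of the arc of some $\gamma_{\widehat z}$ given by Proposition \ref{arc} and the mirror image of the arc of some $\gamma_{\widetilde z}$, with $\widehat z,\widetilde z>0$. At $\{z=0\}$ these two arcs have the same $u$ and, by \eqref{refl}, opposite $m$. Hence $I_*(\widehat z)=I_*(\widetilde z)$, and $\widehat z=\widetilde z$ by \eqref{two}. But then $m=0$ at the crossing, so $\omega_*$ is a multiple of $\pi$. {\bf q.e.d.}

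\begin{remark}
On $\Sigma_n$, \eqref{id2} gives $|u|\leq1/\widehat z_n$, and $k>1/2$ bounds the area by $8\pi\widehat z_n$. Hence $\mathcal{H}[\Sigma_n]\leq8\pi/\widehat z_n$, so the round sphere is not separated from the other critical points by an energy gap.
\end{remark}

We next show that the classification does not extend to immersions.

\begin{theorem}\label{immersed}
There are infinitely many pairwise non-congruent immersed axially symmetric Helfrich spheres which are not embedded.
\end{theorem}
{\it Proof.\:} Let $\widehat z>0$ and follow $\gamma_{\widehat z}$ for as long as $r>0$ and $\Lambda\geq0$. By \eqref{id3},
$$\left(\lVert X\rVert-\Lambda\right)'=r\eta\left(1-z/\lVert X\rVert\right).$$
Thus $\lVert X\rVert-\Lambda$ is positive for small $\sigma>0$. While it is positive, $\Psi<0$, so $\eta>1/2$ and it keeps increasing. Hence \eqref{eta} holds, and away from $\sigma=0$ we have $\lVert X\rVert\geq\delta$ and $\Psi\leq-\delta^2$ for some $\delta>0$.

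Away from $\sigma=0$, $r$ also has a positive lower bound. Otherwise, along a sequence on which $r\to0$, we would have $|z|\geq\delta/2$ and $|u|\leq2/\delta$. Then $zrm=r^2(1-u)-r\sin\theta\to0$, and so $\Psi\to0$. It now follows from $\Lambda'\leq-r/2$ that the parameter interval is bounded. Then so are $r$, $z$, $m=(\Lambda-z)/r$ and $u=1-k-zm/r$. Therefore $\Lambda$ has a first zero $\sigma^*$, which is simple, and $\Theta(\widehat z):=\omega(\sigma^*)$ is continuous on $(0,\infty)$.

We claim that $\Theta(\widehat z)\to\infty$ as $\widehat z\to0$. By \eqref{eta},
$$|u|\sin^2\omega=\frac{|u|m^2}{u^2+m^2}\leq\frac{|m|}{2}\leq\frac{\eta}{2}\,,$$
so \eqref{polar} gives $\omega'\geq\eta/2\geq(1+m^2)/4$. Consequently,
$$\left|\frac{d\log\rho}{d\omega}\right|\leq\frac{|m|}{\omega'}\leq2\,,\qquad\frac{d\sigma}{d\omega}\leq\frac{4\rho^2}{\rho^2+\sin^2\omega}\,.$$
Suppose that $\Theta\leq M$ along a sequence $\widehat z\to0$, and let $C$ denote constants depending only on $M$. The two estimates give $\rho\leq C\widehat z$ and $\sigma^*\leq C\widehat z$. Hence $r$, $|z|$ and $|rm|=|\Lambda-z|$ are at most $C\widehat z$, and $r|\sin\omega|=\rho|rm|\leq C\widehat z^{\,2}$. Therefore,
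$$\widehat z=\int_0^{\sigma^*}r\eta\,d\sigma\leq2\int_0^\Theta r\,d\omega\leq C\widehat z\int_0^M\min\left\{1,\frac{\widehat z}{|\sin\omega|}\right\}d\omega=o(\widehat z)\,.$$
This contradiction proves the claim.

Since $\Theta(\widehat z_1)=\pi$, for every integer $j\geq2$ there is $\widehat z\in(0,\widehat z_1)$ with $\Theta(\widehat z)=j\pi$. For this value, $m=z=0$ at $\sigma^*$, and by \eqref{refl} the curve generates an immersed Helfrich sphere. These spheres have different values of $u$ at their poles, so no two are congruent. By Theorem \ref{class}, none is embedded. {\bf q.e.d.}

\section{Stability of Helfrich Spheres}

The round sphere with $u\equiv0$ minimizes $\mathcal{H}$, so it is stable. In the next result embeddedness is not assumed.

\begin{theorem}\label{unstable}
For $c_o\neq0$, every non-round immersed axially symmetric Helfrich sphere is unstable.
\end{theorem}
{\it Proof.\:} Let $\gamma_{\widehat z}$, defined on $[0,\ell]$, be the generating curve. By Proposition \ref{closed}, $\widehat z>0$. We first find $\sigma_1\in(0,\ell)$ such that
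\begin{equation}\label{s1}
z(\sigma_1)<0\,,\qquad u(\sigma_1)=0\,,\qquad k>0\ \text{ on }[0,\sigma_1]\,.
\end{equation}
If $k>0$ everywhere, the surface is embedded, so it is some $\Sigma_n$ and such a point exists. Otherwise, let $\sigma_2$ be the first zero of $k$. By Proposition \ref{arc}, $z(\sigma_2)<0$.

In the interior we have $2\eta>1$, by \eqref{eta} if $m\neq0$ and because $\eta=1$ if $m=0$. At a zero of $k$ we therefore have $u=\eta>0$, and by \eqref{id1} $k'$ has the sign of $z$. Since $k(\ell)>0$, the curve must return to $\{z=0\}$ at a first value $\sigma_3>\sigma_2$. On $(\sigma_2,\sigma_3]$ we have $k<0$ and $u>0$. Moreover, $\theta(\sigma_2)=0$ and $\theta(\sigma_3)=-\pi/2$.

Suppose that $m(\sigma_2)\leq0$. Then $m<0$ on $(\sigma_2,\sigma_3)$, because $m'=-u\eta<0$. On this interval, \eqref{eta} gives
$$\theta'=\frac{zm}{r}-u>-u\geq-\frac{2u\eta}{1+m^2}=(2\arctan m)'\,.$$
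Integrating, we get $m(\sigma_3)<-1$. This contradicts \eqref{eta}, since $\eta(\sigma_3)=1$. Hence $m(\sigma_2)>0$, and so $u(\sigma_2)=\eta(\sigma_2)>1$ and $\rho(\sigma_2)<1$.

Let $\sigma_1$ be the last zero of $u$ before $\sigma_2$. On $[\sigma_1,\sigma_2]$ the function $m$ decreases, so it is positive, and $\rho$ is nondecreasing by \eqref{polar}. Thus $m(\sigma_1)=1/\rho(\sigma_1)>1$. By \eqref{eta}, $\eta(\sigma_1)>1$, which means that $z(\sigma_1)<0$. This proves \eqref{s1}.

At an interior maximum of $u$ on $[0,\sigma_1]$ we have $m=0$, and so $u=1-k<1$. Hence Proposition \ref{mono} applies on $(0,\sigma_1]$. Consider the Wronskian $J:=r(\nu_3\psi'-\psi\nu_3')$. From $P[\psi]=0$ and $P[\nu_3]=-2\nu_3/z^2$, we get
$$\left(\frac{J}{z^2}\right)'=\frac{2r\nu_3\psi}{z^4}\,,$$
so $J>0$ for small $\sigma>0$. At $\sigma_1$ we have $\nu_3=0$ and $\nu_3'=-zkm$, and \eqref{psi} gives
$$J(\sigma_1)=\frac{rzk\dot B}{\rho}<0\,.$$
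Therefore $J(\sigma_o)=0$ for some $\sigma_o\in(0,\sigma_1)$. Then some nontrivial linear combination $f$ of $\psi$ and $\nu_3$ satisfies $f(\sigma_o)=f'(\sigma_o)=0$. We have $f\not\equiv0$, because $J\not\equiv0$, and $F[f]=0$ on the cap $\{\sigma\leq\sigma_o\}$.

Extend $f$ by zero outside this cap. Then $f\in W^{2,2}(\Sigma)$ and $\mathcal{Q}(f)=0$. If $\mathcal{Q}$ were nonnegative, $f$ would lie in its kernel and would be analytic, which is impossible. {\bf q.e.d.}

\begin{theorem}\label{one}
For every $n\geq1$, the surface $\Sigma_n$ has Morse index one and nullity five. All its Jacobi fields are induced by rigid motions.
\end{theorem}
{\it Proof.\:} We compute the terms of \eqref{ind}. Let $\vartheta$ be the angle around the axis. All the forms involved split according to the Fourier modes $\cos j\vartheta$ and $\sin j\vartheta$, $j\geq0$.

We begin with $\mathcal{L}$. In mode zero, $u$ solves $\mathcal{L}[u]=0$ and has $2n$ zeros. By Sturm's oscillation theorem, this mode contributes $2n$ to $\ind\mathcal{L}$. In mode one, $\nu_1+x_1u=r\eta\cos\vartheta$ is a solution by \eqref{Y}, and $\eta>0$. Hence $\mathcal{E}$ is nonnegative in mode one and positive in all higher modes. Thus $\ind\mathcal{L}=2n$ and $\dim\ker\mathcal{L}=3$.

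We next consider $P$. By \eqref{psi}, $\psi$ has sign $(-1)^{i-1}$ at $\omega=(i-1/2)\pi$, $i=1,\dots,n$. On $\Gamma$ we have $\omega=n\pi$, $B=0$ and $u=(-1)^{n-1}/\rho$. There \eqref{ST} gives $\psi=\dot r=\dot u/(1-u)^2$, which has sign $(-1)^n$ because $\dot\rho>0$. So $\psi$ vanishes on at least $n$ parallels in $\{z>0\}$. These bound $n$ disjoint domains whose closures avoid $\Gamma$. The restrictions of $\psi/z$ to them, and their mirror images, span a subspace of $\mathcal{W}_o$ of dimension $2n$ on which $\mathcal{E}_2$ vanishes. Together with \eqref{indV}, this shows that
$$2n\leq\ind P+\dim\mathcal{K}_o\leq\ind\mathcal{L}=2n\,.$$
Moreover, $\mathcal{K}_o=\{0\}$. Indeed, $\mathcal{E}_2$ is positive in the modes $j\geq1$. In mode zero, an element of $\mathcal{K}_o$ is a multiple of $\psi$ on the upper half and of its mirror image on the lower half, and $\psi\neq0$ on $\Gamma$. Hence $\ind P=2n$, and \eqref{ind} reduces to
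$$\ind\mathcal{Q}=\ind\left(\mathcal{Q}|_{\mathcal{K}}\right).$$

Since $\mathcal{K}_o=\{0\}$, an element of $\mathcal{K}$ is determined by its values on $\Gamma$. So it is even in $z$, and each real Fourier mode of $\mathcal{K}$ has dimension at most one. Mode one is spanned by the Jacobi fields $\nu_1$ and $\nu_2$. We claim that $\mathcal{Q}$ is positive on the modes $j\geq2$.

Let $y(\sigma)\sin\theta\cos j\vartheta$ be a nonzero element of $\mathcal{K}$, with $j\geq2$. It is smooth at the poles. It is also smooth up to $\Gamma$ from both sides, since $F=0$ reduces there to a regular ordinary differential equation. On the upper half, put $\mu:=z/\sin\theta$ and $dt=d\sigma/r$. Comparing with the solution $\nu_1=\sin\theta\cos\vartheta$, the equation $P=0$ becomes
$$\left(\mu^{-2}y_t\right)_t=(j^2-1)\,\mu^{-2}y\,.$$
Hence $w:=y_t/\mu$ satisfies
\begin{equation}\label{darboux}
(j^2-1)\,y=\mu w_t-\mu_tw\,,\qquad w_{tt}=\left(j^2-1+\frac{\mu_{tt}}{\mu}\right)w\,.
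\end{equation}
From \eqref{sys} and \eqref{id1} we have
$$\mu'=\mu^2u\theta'-1\,,\quad\mu u'=\theta'+u\,,\quad\mu k'=\mu^2ku(k-\theta')\,,\quad\mu^2u^2=(rk)^{-2}-1\,.$$
Using these relations and $\theta'=1-k-2u$, we compute
$$\frac{\mu_{tt}}{\mu}=-1+2\left(\frac{\theta'}{k}\right)^2+r^2(k+\eta-1)\,.$$
By Proposition \ref{arc}, this is greater than $-1$. So the coefficient in the second equation of \eqref{darboux} is positive, and $ww_t$ is strictly increasing. Since $w=\mathcal{O}(r^j)$ tends to zero at the pole, where $t\to-\infty$, it follows that $ww_t>0$ up to and including $\Gamma$.

Let $R$ be the radius of $\Gamma$. On $\Gamma$ we have $\mu=\mu_{tt}=0$ and $\mu_t=-R$. Hence $(j^2-1)y=Rw$, $y_t=0$ and $y_{ttt}=-2Rw_t$. As $r$ and $\sin\theta$ are even in $z$, and $\partial=-d/d\sigma$, we obtain
$$y\,\partial^3(y\sin\theta)\big|_{z=0^+}=-\frac{y\,y_{ttt}}{R^3}=\frac{2ww_t}{(j^2-1)R}>0\,.$$
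The value from below has the opposite sign, and the claim follows from \eqref{jump}.

Only mode zero can contribute to the index, so $\ind\mathcal{Q}\leq1$. By Theorem \ref{unstable} the index is one, and $\mathcal{Q}$ is negative on mode zero of $\mathcal{K}$. Therefore $\mathcal{K}\cap\ker F$ is spanned by $\nu_1$ and $\nu_2$, and \eqref{ker} shows that the nullity is five. The remaining Jacobi fields are $zu=-\nu_3$ and $z(\nu_i+x_iu)=z\nu_i-x_i\nu_3$, $i=1,2$. They come from the vertical translation and two rotations. {\bf q.e.d.}

\section{Applications to the Euler-Helfrich Functional}

For a surface whose boundary has curvature $\kappa$, the Euler-Helfrich functional is
$$E[\Sigma]:=\int_\Sigma\left(a[H+c_o]^2+bK\right)d\Sigma+\oint_{\partial\Sigma}\left(\alpha\kappa^2+\beta\right)ds\,,\qquad a,\alpha,\beta>0\,.$$
At a critical point, and for $f$ vanishing on $\partial\Sigma$, the computation in the proof of Theorem 4.1 of \cite{PP4} gives
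$$\delta^2_{f\nu}E[\Sigma]=a\mathcal{Q}(f)-b\oint_{\partial\Sigma}\kappa_g(\partial_nf)^2ds\,,$$
where $\kappa_g$ is the geodesic curvature. By Theorem \ref{second}, the second variation formula of \cite{PP4} for $E$ therefore also extends to surfaces which cross the plane $\{z=0\}$.

When $b=0$, a critical surface has $u=0$ on its boundary. In \cite{PP4} it is shown, with the test function $\nu_3$, that the critical discs cut from the curves $\gamma_{\widehat z}$ in $\{z>0\}$ are unstable. We can now say how unstable they are.

\begin{cor}\label{discs}
Let $\Sigma\subset\{z>0\}$ be a disc generated by an initial arc of $\gamma_{\widehat z}$, $\widehat z>0$, which is critical for $E$ with $b=0$. Among axially symmetric functions vanishing on $\partial\Sigma$, the form $\delta^2E$ has index exactly one. Moreover, $\delta^2_{f\nu}E[\Sigma]>0$ for every $f\not\equiv0$, symmetric or not, with $f=\partial_nf=0$ on $\partial\Sigma$.
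\end{cor}
{\it Proof.\:} The boundary lies at the $j$-th zero of $u$, for some $j\geq1$. Consider \eqref{eigen} on $\Sigma$ with Dirichlet boundary conditions. Since $\eta>0$ on the closed disc, all eigenvalues of the nonzero Fourier modes exceed $2$. In mode zero, $\nu_3$ is the $j$-th eigenfunction, with eigenvalue $2$. By \eqref{psi}, $\psi$ has at least $j-1$ interior zeros and does not vanish on $\partial\Sigma$. Hence the first $j-1$ eigenvalues are negative, and no eigenvalue lies in $[0,2)$.

Let $f_i$ be the coefficients of $f$ in a basis of eigenfunctions which is orthonormal for $z^{-4}d\Sigma$. The surface integral in \eqref{old} equals $\sum_i\lambda_i(\lambda_i-2)f_i^2$. It is therefore nonnegative, and it vanishes only for multiples of $\nu_3$. Since $\partial_n\nu_3\neq0$, the second assertion follows. On axially symmetric functions, the boundary term in \eqref{old} is a nonpositive form of rank one, and it is negative at $\nu_3$. This proves the first assertion. {\bf q.e.d.}

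\end{document}
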